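\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\C}{\mathbb C}
\newcommand{\ep}{\varepsilon}

\begin{document}
\title[Umbral Correspondence and Closed Equations]{Umbral Correspondence, Closed Equations and the Burgers Problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine all the linear transformations of polynomials which send the general solution of a nonlinear evolution equation into solutions of a differential, or differential-difference, equation of finite order. The criterion holds in any dimension, and it is the same for the sine-Gordon equation and for all nonlinear polynomial equations with constant coefficients. We make it explicit for the Appell, Sheffer and diagonal umbral maps. The Hermite, Laguerre and lower factorial images of the Burgers equation satisfy no closed equation of any order, while the truncated exponential and Bernoulli images do satisfy one.
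\end{abstract}

\maketitle

\section{Introduction}

In this article we decide when the umbral image of a nonlinear evolution equation is governed by a scalar equation of finite order.

Dattoli and Levi \cite{DL} realized the umbral correspondence as a linear map $\hat T$ and applied it to the Burgers and sine-Gordon equations. From $\hat T(u^2)\ne(\hat Tu)^2$ they concluded that projection does not produce a nonlinear scalar equation. Their argument excludes the equation obtained by naive substitution. It does not say whether the functions $\hat Tu$ satisfy some other equation, possibly implicit or of much higher order.

One can always write an equation for $\hat Tu$ by transporting the product along $\hat T$. This is the $*$-product approach \cite{W,DMS}, developed for solitons in \cite{CZ} and for integrable maps in \cite{T,RT}, and its equations are in general nonlocal. Kato, Sakamoto and So \cite{KSS} proved that locality, translation invariance and the Leibniz rule are incompatible on a lattice. This constrains the product, but a nonlocal equation may still have local consequences. In the positive direction, Germano \cite{G} observed that a filtered equation closes when the inverse of the filter is a differential operator. It is also known, through examples, that Borel transforms and Hadamard products need not preserve differential algebraicity \cite{LR}. To our knowledge no necessary and sufficient condition has been given.

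We prove that a closed equation exists if and only if
\[
\hat M\,\hat T\,P(\partial)g=\sum_{k,\beta}a_{k\beta}(x)\,(\partial^\beta g)(\lambda_k(x))
\]
for all polynomials $g$. Here the sum is finite, $\hat M\neq0$ is a linear differential or differential-difference operator, and $P\ne0$ is a polynomial. The nonlinear equation does not appear in this condition. When the condition fails, any finite set of derivatives of $\hat Tu$ at a generic point is algebraically independent.

In Section 2 we derive the criterion (Theorem \ref{main}) for an arbitrary linear map. In Section 3 we solve it for Sheffer and diagonal maps and apply it to the Burgers equation, including its classical solutions. Section 4 contains some final comments.

\section{Umbral Correspondence and Closed Equations}

Let $x\in\C^d$, $d\ge1$, and $\partial=\partial_x$. We consider a scalar equation
\begin{equation}\label{ev}
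\partial_t^m u=F,
\end{equation}
where $F$ depends only on finitely many of the variables $u_{\alpha l}=\partial^\alpha\partial_t^lu$, $l<m$. We assume that $F$ is holomorphic near the origin, and that $F$ and all its partial derivatives generate a field of finite transcendence degree over $\C$. Polynomials have this property, and so does $u_{xx}-\sin u$.

Let $D=(D_1,\dots,D_d)$ and $D_t$ be the total derivatives on functions of the $u_{\alpha l}$, with $\partial_t^mu$ eliminated by eq.~(\ref{ev}), and put $K_j=D_t^ju$. For $f=(f_0,\dots,f_{m-1})\in\C[x]^m$, the symbol $K[\ep f]$ denotes the result of substituting $u_{\alpha l}=\ep\,\partial^\alpha f_l$ in $K$. The formal solution with Cauchy data $\ep f$ is
\[
u_f=\sum_{j\ge0}\frac{t^j}{j!}K_j[\ep f]\in\C[x][[t,\ep]].
\]
Any linear map $\hat T:\C[x]\to\C[x]$ acts on it coefficient by coefficient, and we set $v_f=\hat Tu_f$. For an umbral map this is the projected solution $u(\hat q,t)\hat1$ of \cite{DL}. If $F$ is a polynomial we may put $\ep=1$.

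Let $H\subset\C^d$ be finite and nonempty. A \emph{closed equation with stencil $H$} is a nonzero polynomial $R$, in finitely many variables, such that
\begin{equation}\label{closed}
R\bigl(x,t,\{\partial^\alpha\partial_t^jv_f(x+h,t)\}_{h\in H,\alpha,j}\bigr)=0\qquad\text{for all }f.
\end{equation}
For $H=\{0\}$ this is a partial differential equation (PDE).

We call $\hat T$ \emph{quasi-local with stencil $H$} if, for some polynomial $P\neq0$ and all $g\in\C[x]$,
\begin{equation}\label{ql}
\sum_{h\in H,\,\alpha}c_{h\alpha}(x)\,\bigl(\partial^\alpha\hat TP(\partial)g\bigr)(x+h)
=\sum_{k,\beta}a_{k\beta}(x)\,(\partial^\beta g)(\lambda_k(x)).
\end{equation}
The sums are finite. The functions $c_{h\alpha}$, $a_{k\beta}$ and the $\C^d$-valued maps $\lambda_k$ are independent of $g$ and holomorphic on some nonempty connected open set $U\subset\C^d$, and the $c_{h\alpha}$ are not all zero. We write the left hand side as $\hat M\hat TP(\partial)g$.

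Quantities such as $\partial^\alpha\partial_t^jv_f(\xi,t)$, with $\xi\in\C^d$, will be viewed as functions of $f$. They belong to $\mathcal P[[t,\ep]]$, where $\mathcal P$ is the ring of functions on $\C[x]^m$ which are polynomial on every finite dimensional subspace. This is an integral domain, and algebraic independence will refer to it.

\medskip

Let us first specify the nonlinearity that we need. We call eq.~(\ref{ev}) \emph{essentially nonlinear} if there is no relation
\begin{equation}\label{lin}
\sum_{j=0}^np_j(D)K_j=0
\end{equation}
with polynomials $p_j$ and $p_n\ne0$. In other words, the general solution satisfies no linear equation $S(\partial,\partial_t)u=0$ with $S=\sum p_j(\partial)\partial_t^j\neq0$. A constant on the right hand side of eq.~(\ref{lin}) is then excluded too, as one sees by applying $D_t$.

Suppose that $F$ is a polynomial and that eq.~(\ref{lin}) holds. Applying $D_t^k$ we get
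\[
p_n(D)K_{n+k}=-\sum_{j<n}p_j(D)K_{j+k}.
\]
The operator $p_n(D)$ preserves homogeneity in the $u_{\alpha l}$. It annihilates no nonconstant differential polynomial, as inspection of the highest derivative shows. By induction the degrees of the $K_j$ are bounded, so $u_f$ is a polynomial in $\ep$.

Put $E=\partial_t^mu-F$. Eq.~(\ref{lin}) says that $Su$ reduces to zero modulo $E$ and its derivatives. Thus $Su=\sum b_{\alpha j}\,\partial^\alpha\partial_t^jE$ identically in $u$, for some differential polynomials $b_{\alpha j}$. Linearizing at the solution $u_f$ we obtain
\[
S(\partial,\partial_t)=\Bigl(\sum b_{\alpha j}[u_f]\,\partial^\alpha\partial_t^j\Bigr)\circ
\Bigl(\partial_t^m-\sum\frac{\partial F}{\partial u_{\alpha l}}[u_f]\,\partial^\alpha\partial_t^l\Bigr).
\]
Both factors are polynomials in $\ep$ over the ring of differential operators with coefficients in $\C[x][[t]]$. This ring has no zero divisors, so degrees in $\ep$ add, and the second factor is independent of $\ep$. At $t=0$ this means that $(\partial F/\partial u_{\alpha l})[\ep f]$ is independent of $\ep$ for all $f$. Hence $F$ is affine.

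For the sine-Gordon equation, $S$ would annihilate the kinks $4\arctan e^{ax+bt}$, where $a,b$ are real and $a^2-b^2=1$. Expanding in powers of $e^{ax+bt}$, we find that $S$ vanishes on all the hyperbolas $a^2-b^2=(2k+1)^2$, so $S=0$. We have proved:

\begin{lemma}\label{ess}
The sine-Gordon equation is essentially nonlinear, and so is every equation (\ref{ev}) in which $F$ is a polynomial of degree at least two.
\end{lemma}

We next derive a closed equation from eq.~(\ref{ql}), by counting derivatives as is usual in differential algebra \cite{K}. The operator $P(\partial)$ is surjective on $\C[x]$. Applying a linear right inverse to $u_f$, we get a series $g_f$ such that
\begin{equation}\label{pot}
P(\partial)g_f=u_f,\qquad \hat Mv_f=\sum a_{k\beta}(x)(\partial^\beta g_f)(\lambda_k(x),t).
\end{equation}

Consider the derivatives in $(x,t)$ of total order at most $n$, at a fixed point $x=\lambda$. Those of $u_f$ are polynomials in $O(n^d)$ of the $u_{\alpha l}$ and in the partial derivatives of $F$, all evaluated on $u_f$. Their transcendence degree is therefore $O(n^d)$. Modulo their linear span, the derivatives of $g_f$ span a space of dimension at most
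\[
\binom{n+d+1}{d+1}-\binom{n-\deg P+d+1}{d+1}=O(n^d).
\]
By eq.~(\ref{pot}) and the chain rule, the derivatives of $\hat Mv_f$ of order at most $n$ at a point $\xi\in U$ also have transcendence degree $O(n^d)$, uniformly in $\xi$. There are $\binom{n+d+1}{d+1}$ of them, so for a fixed large $n$ they are algebraically dependent.

Choose $h$ with $\sum_\alpha c_{h\alpha}\partial^\alpha\ne0$, and shrink $U$ so that the principal symbol of this operator is a nonzero polynomial at every point. The derivatives of $\hat Mv$ at $\xi$ are then linearly independent linear forms in a fixed finite set of the variables $\partial^\alpha\partial_t^jv(\xi+h',t)$, $h'\in H$. For $v=v_f$ these variables must therefore be algebraically dependent, at every $\xi\in U$.

Form a matrix over $\C[x]$ as follows. Its columns correspond to the monomials of degree at most $e$ in these variables. Its rows list the coefficients of the monomials in $t$ and $\ep$, for all $f$. A relation of degree at most $e$ exists at $\xi$ exactly when all the maximal minors vanish at $\xi$. Countably many proper algebraic sets cannot cover $U$, so for some $e$ the minors vanish identically. The columns are then dependent over $\C(x)$, and clearing denominators we get eq.~(\ref{closed}). Thus:

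\begin{lemma}\label{suff}
If $\hat T$ is quasi-local with stencil $H$, there is a closed equation with stencil $H$.
\end{lemma}

The converse rests on an independence property of the quantities $L(K_j)$, where $L$ is a linear functional. A related fact, for local functionals of smooth fields, is the unique decomposition of multilocal functionals of Fredenhagen and Rejzner \cite{FR}. An arbitrary functional on polynomials has no density and no support, so we shall localize algebraically.

Let $V$ be the algebraic dual of $\C[x]$. Differential operators with polynomial coefficients act on $V$ from the right, by composition. Let $V_0$ be the submodule of finite sums $g\mapsto\sum a_{k\beta}(\partial^\beta g)(\lambda_k)$. Equivalently, $V_0$ consists of the functionals which vanish on some ideal of finite codimension. The quotient $W=V/V_0$ has the following property:
\begin{equation}\label{inf}
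\text{if }0\ne w\in W,\text{ the ideal }\operatorname{Ann}_{\C[x]}(w)\text{ has infinitely many zeros.}
\end{equation}
Indeed, let $L$ represent $w$, and suppose that the annihilator $I=(a_1,\dots,a_k)$ has finite codimension. Each $La_i$ vanishes on an ideal $I_i$ of finite codimension. Then $L$ vanishes on $II_1\cdots I_k$, and $w=0$.

Let eq.~(\ref{ev}) be essentially nonlinear, and fix $n$. For $j\le n$ and $l<m$ we write the linearization of $K_j$ with its coefficients on the right, and expand them in Taylor series:
\begin{equation}\label{Q}
K'_{jl}=\sum_\alpha\frac{\partial K_j}{\partial u_{\alpha l}}D^\alpha=\sum_\mu Q_{j,l\mu}(D)\circ\mu .
\end{equation}
For a suitable $\kappa$, the $Q_{j,l\mu}$ are polynomials of degree at most $\kappa$, and $\mu$ runs over the monomials in the $u_{\beta l'}$ with $|\beta|\le\kappa$.

The $n+1$ rows of the matrix $(Q_{j,l\mu}(s))$ are independent over $\C[s]$. In fact, if $\sum_jp_jQ_{j,l\mu}=0$ for all $l,\mu$, then $\sum p_j(D)K_j$ has zero linearization and is constant, so all the $p_j$ vanish. We choose a nonzero minor $P_n(s)$ of order $n+1$. It depends only on $F$ and $n$.

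Take $L_1,\dots,L_r\in V$ such that the $L_iP_n(\partial)$ are linearly independent modulo $V_0$, and put
\[
\Phi_{ij}(f)=L_i(K_j[\ep f]),\qquad 1\le i\le r,\quad 0\le j\le n.
\]
Let $\mathcal N\subset W$ be the $\C[x]$-module generated by the finitely many classes $[L_i\partial^\alpha]$, $|\alpha|\le\kappa$. For $c=(c_{ij})\in\C[[\ep]]^{r(n+1)}$ we set $w_j=\sum_ic_{ij}[L_i]$, and we define $G_c(f)\in\mathcal N^m[[\ep]]$ by
\begin{equation}\label{G}
G_c(f)_l=\sum_jw_jK'_{jl}[\ep f]
=\sum_\mu\ep^{\deg\mu}\Bigl(\sum_jw_jQ_{j,l\mu}(\partial)\Bigr)\mu[f].
\end{equation}
Up to a factor $\ep$, this is the class modulo $V_0$ of $\sum c_{ij}\,d\Phi_{ij}(f)$. We proceed in three steps.

(1) \emph{If $c\ne0$, then $G_c(g)\neq0$ for some $g$.} Let $f$ be the general element of degree at most $\kappa$, with coefficient vector $a$. The derivatives $\partial^\beta f_l$, $|\beta|\le\kappa$, are obtained from $a$ by a triangular matrix over $\C[x]$ with nonzero constant diagonal. So the $\mu[f]$ form a $\C[x]$-basis of $\C[x,a]$.

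Suppose that $G_c(f)=0$ for all complex $a$. Then the coefficient of each power of $\ep$ vanishes in
\[
\mathcal N\otimes_\C\C[a]=\bigoplus_\mu\mathcal N\mu[f].
\]
Hence $\sum_jw_jQ_{j,l\mu}(\partial)=0$ for all $l,\mu$. Cramer's rule gives $w_jP_n(\partial)=0$, and our assumption on the $L_i$ gives $c=0$.

(2) \emph{There is a single $f$ with $G_c(f)\ne0$ for all $c\ne0$.} For an ideal $I\subset\C[x]$ of finite codimension, let
\[
C(f,I)=\{c:\ \text{all coefficients of }G_c(f)\text{ lie in }I\mathcal N\}.
\]
This is the kernel of a map into the torsion free $\C[[\ep]]$-module $(\mathcal N/I\mathcal N)^m[[\ep]]$. A strict inclusion between two such kernels therefore lowers the rank. Choose $(f,I)$ for which the rank is least, and suppose that $0\ne c\in C(f,I)$.

By step (1), some $G_c(g)$ has a nonzero coefficient $w\in\mathcal N$. By (\ref{inf}), there is a maximal ideal $\mathfrak m$ which contains $\operatorname{Ann}(w)$ and does not contain $I$. By Krull's intersection theorem, every element of $\bigcap_k\mathfrak m^k\mathcal N$ is annihilated by an element of $1+\mathfrak m$. So $w\notin\mathfrak m^k\mathcal N$ for some $k$. The Chinese remainder theorem provides $\tilde f$ with
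\[
\tilde f\equiv f \pmod{I^{\kappa+1}},\qquad \tilde f\equiv g\pmod{\mathfrak m^{k+\kappa}}.
\]
Then $\mu[\tilde f]\equiv\mu[f]$ modulo $I$ and $\mu[\tilde f]\equiv\mu[g]$ modulo $\mathfrak m^k$. By eq.~(\ref{G}), $C(\tilde f,I\mathfrak m^k)$ is contained in $C(f,I)$ and does not contain $c$. This contradicts minimality, and so $C(f,I)=0$.

(3) \emph{The $\Phi_{ij}$ are algebraically independent.} At the point $f$ of step (2), their differentials are linearly independent over $\C((\ep))$. Hence their Jacobian determinant $\Delta\in\mathcal P[[\ep]]$, along suitable $r(n+1)$ fixed directions in $\C[x]^m$, is nonzero. Let $R(\Phi)=0$ be a nontrivial relation of least degree. Differentiation and Cramer's rule give $\Delta\cdot(\partial R/\partial\Phi_{ij})(\Phi)=0$. By minimality all the partial derivatives of $R$ are zero polynomials, which is absurd. We have obtained:

\begin{lemma}\label{ind}
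Let eq.~(\ref{ev}) be essentially nonlinear. If the $L_iP_n(\partial)$ are linearly independent modulo $V_0$, then the series $L_i(K_j[\ep f])$, $j\le n$, have a nonzero Jacobian determinant, and are therefore algebraically independent.
\end{lemma}

Let us apply the lemma to the functionals
\[
L_{h\alpha}^\xi(g)=(\partial^\alpha\hat Tg)(\xi+h),\qquad h\in H,\quad|\alpha|\le n,
\]
for which $L^\xi_{h\alpha}(K_j[\ep f])=\partial^\alpha\partial_t^jv_f(\xi+h,0)$. Its hypothesis fails at $\xi$ exactly when eq.~(\ref{ql}) holds at the single point $x=\xi$, with $P=P_n$, $|\alpha|\le n$, and numerical values $c\neq0$, $a$, $\lambda$.

Fix the ranges of $k$ and $\beta$, and normalize one specified $c_{h\alpha}$ to $1$. Each $g$ imposes a polynomial equation on $(\xi,c,a,\lambda)$, so the solutions form an affine algebraic set $Z$. There are countably many such sets. Suppose that one of them has Zariski dense projection on the $\xi$-space. By generic smoothness, the projection is a submersion at a smooth point of some component of $Z$. It then has a local holomorphic section, and $\hat T$ is quasi-local with stencil $H$.

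So, if $\hat T$ is not quasi-local with stencil $H$, some $\xi$ lies outside all these projections, and Lemma \ref{ind} applies there. The coefficients of the resulting Jacobian are polynomials in $\xi$. It therefore stays nonzero outside a proper algebraic set, and step (3) gives algebraic independence at all those points. This excludes eq.~(\ref{closed}): we could divide $R$ by the largest possible power of $t$, set $t=0$, and take $x=\xi$ generic. Together with Lemmas \ref{ess} and \ref{suff}, this proves our main result.

\begin{theorem}\label{main}
Let eq.~(\ref{ev}) be essentially nonlinear, for instance the sine-Gordon equation or any polynomial equation of degree at least two. Let $\hat T:\C[x]\to\C[x]$ be linear. A closed equation with stencil $H$ exists if and only if $\hat T$ is quasi-local with stencil $H$.

If it is not, then for every $n$, and for all $\xi$ outside a proper algebraic subset of $\C^d$ depending on $n$, the quantities
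\[
\partial^\alpha\partial_t^jv_f(\xi+h,0),\qquad h\in H,\quad |\alpha|\le n,\quad j\le n,
\]
are algebraically independent.
\end{theorem}

The second part also excludes equations whose coefficients are arbitrary functions of $x$, at the points $\xi$ where it applies. For polynomial $F$ and $\ep=1$, the nonzero Jacobian shows moreover that the values of these quantities fill a dense set. Hence no nonzero continuous function of them vanishes for all complex $f$.

\section{Burgers Equations and the Classical Umbral Maps}

Let us solve eq.~(\ref{ql}) for a Sheffer map in $d$ variables,
\begin{equation}\label{sh}
\hat Te^{x\cdot s}=A(s)e^{x\cdot B(s)}.
\end{equation}
Here $A$ and $B=(B_1,\dots,B_d)$ are formal series, with $A(0)\neq0$, $B(0)=0$ and $B'(0)$ invertible. The Appell maps have $B(s)=s$. By an exponential polynomial we mean a finite sum $\sum p_k(s)e^{\lambda_k\cdot s}$ with polynomial coefficients. On generating functions, eq.~(\ref{ql}) becomes
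\begin{equation}\label{gen}
P(s)A(s)\rho_x(s)\,e^{x\cdot B(s)}=\sum a_{k\beta}(x)s^\beta e^{\lambda_k(x)\cdot s},
\end{equation}
where $\rho_x=\sum c_{h\alpha}(x)B^\alpha e^{h\cdot B}$. Since $B$ is an invertible substitution, we may shrink $U$ so that $\rho_x\ne0$ for all $x\in U$.

We use a theorem of Ax \cite{A}: if $y_1,\dots,y_k\in\C[[s]]$ have no constant term and are linearly independent over $\mathbb Q$, then $\C(y_1,\dots,y_k,e^{y_1},\dots,e^{y_k})$ has transcendence degree at least $k+\operatorname{rank}(\partial y/\partial s)$ over $\C$.

Suppose that $B$ is not linear. The vectors $x$ for which $x\cdot B$ is linear form a proper subspace $X_0$. For any $N$ we can choose $x_1,\dots,x_N\in U$ linearly independent over $\mathbb Q$ modulo $X_0$. Let $\nu_1,\dots,\nu_q$ be a basis of the additive group generated by the $\lambda_k(x_i)$. The $N+q$ series $x_i\cdot B$ and $\nu_j\cdot s$ are then independent over $\mathbb Q$. By eq.~(\ref{gen}), they and their exponentials lie in the field generated over $\C$ by
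\[
s,\quad B,\quad A,\quad e^{h\cdot B}\ (h\in H),\quad e^{\nu_j\cdot s}\ (j\le q).
\]
Ax's theorem gives $N+q\le 2d+1+|H|+q$, which is false for large $N$.

So $B(s)=bs$ for an invertible matrix $b$. Eq.~(\ref{gen}) now shows that
\begin{equation}\label{crit}
A(s)\sum_{h\in H}q_h(s)e^{h\cdot bs}\quad\text{is an exponential polynomial}
\end{equation}
for some polynomials $q_h$, not all zero. Conversely, if $B(s)=bs$ and (\ref{crit}) holds, we get eq.~(\ref{ql}) with $P=1$, $\hat M=\sum q_h(b^{-1}\partial)e^{h\cdot\partial}$ and $\lambda_k(x)=b^{\mathsf T}x+\mathrm{const}$. Therefore:

\begin{theorem}\label{shef}
For an essentially nonlinear equation and a Sheffer map (\ref{sh}), a closed equation with stencil $H$ exists if and only if $B$ is linear and (\ref{crit}) holds. In particular:
\begin{enumerate}
\item a closed PDE exists if and only if $B$ is linear and $A$ is an exponential polynomial divided by a polynomial;
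\item a closed differential-difference equation exists if and only if $B$ is linear and $A$ is a quotient of two exponential polynomials.
\end{enumerate}
\end{theorem}

From now on $d=1$. We illustrate the possible cases on the Burgers equation
\begin{equation}\label{bu}
u_t=u_{xx}+(u^2)_x .
\end{equation}
For the truncated exponential polynomials, $A=1/(1-s)$ and $u=v-v_x$. As with the filters of \cite{G}, we get
\[
(1-\partial)(v_t-v_{xx})=\partial\bigl[(v-v_x)^2\bigr].
\]

For $A=(e^s-1)/s$ we have $v(x,t)=\int_x^{x+1}u(z,t)\,dz$, and neither $\hat T$ nor its inverse is a differential operator. Integrating eq.~(\ref{bu}) and using $u(x+1,t)=u+v_x$, we find
\[
u=\frac{v_t-v_{xx}-v_x^2}{2v_x}.
\]
This is the singular manifold relation of \cite{WTC} for $e^v$. Substitution in eq.~(\ref{bu}) gives a closed PDE of order four.

The Bernoulli map has $A=s/(e^s-1)$. It admits a closed equation with stencil $\{0,1\}$, but no closed PDE, because $A$ has infinitely many poles.

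The Hermite maps have $A=e^{ys^k}$, with $y\ne0$ and $k\ge2$. They admit no closed equation with any stencil, because a quotient of exponential polynomials has order of growth at most one. The same conclusion holds for the lower factorial, symmetric difference and Bell maps, whose $B$ is not linear.

We can also discretize both variables. Let $\hat T$ be the lower factorial map, and replace $t^j$ by the lower factorial $(t)_j$ as well. At the times $\tau=0,1,2,\dots$ the image is the finite sum
\[
\tilde v_f(x,\tau)=\sum_{j\le\tau}\binom{\tau}{j}\partial_t^jv_f(x,0).
\]
This transformation is triangular and invertible. By Theorem \ref{main}, the values $\tilde v_f(\xi+h,\tau)$, $h\in H$, $\tau\le n$, are algebraically independent for all but finitely many $\xi$. Consider a polynomial difference equation with a fixed finite stencil and arbitrary site dependent coefficients. If it holds for all $\tilde v_f$, then on each time level it is trivial at all but finitely many sites. Thus the nonlocality of this umbral discretization cannot be removed by elimination.

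\medskip

The Laguerre derivative $\partial x\partial$ leads to a map which is not of Sheffer type. It belongs to the class of diagonal maps
\[
\hat Tx^n=\gamma_nx^n,
\]
and corresponds to $\gamma_n=1/n!$. For a polynomial $r$, define $\Lambda_r\in V$ by $\Lambda_r(x^n)=r(n)\gamma_n$.

Suppose that eq.~(\ref{ql}) holds with $H=\{0\}$ and with $\hat M$ of order $k$. At a generic $\xi\in U$ we have $(\hat M\hat Tg)(\xi)=\Lambda_{r_\xi}(g(\xi x))$, where $r_\xi\ne0$ and $\deg r_\xi\le k$. Dilations preserve $V_0$, so
\[
\Lambda_{r_\xi}P(\partial/\xi)\in V_0.
\]
The polynomials $r$ of degree at most $k$ such that $\Lambda_rQ(\partial)\in V_0$ for some polynomial $Q\ne0$ form a finite dimensional vector space. A single $Q$ therefore serves for all of them. Choose $\xi$ so that $P(s/\xi)$ and $Q(s)$ have no common nonzero root. B\'ezout's identity gives $\Lambda_{r_\xi}\partial^p\in V_0$ for some $p\ge0$. Since $\sum L(x^n)z^n$ is rational for every $L\in V_0$, the series $\sum(n+1)\cdots(n+p)\,r_\xi(n)\gamma_nz^n$ is rational.

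Conversely, let $\sum r(n)\gamma_nz^n$ be rational, with $r\neq0$. Then $r(n)\gamma_n=\sum q_k(n)\lambda_k^n$ for $n\ge n_0$, with polynomials $q_k$. Multiplying $r$ and the $q_k$ by $n(n-1)\cdots(n-n_0+1)$, we may assume this for all $n$. We obtain
\[
r(x\partial)\hat Tg=\sum_kq_k(x\partial)\bigl[g(\lambda_kx)\bigr],
\]
which has the form (\ref{ql}). Hence:

\begin{theorem}\label{diag}
For an essentially nonlinear equation and a diagonal map, a closed PDE exists if and only if $\sum r(n)\gamma_nz^n$ is a rational function for some polynomial $r\ne0$.
\end{theorem}

For $\gamma_n=1/n!$ the series is $e^z$ times a nonzero polynomial, so the condition fails. In \cite{DL} the Laguerre map $\hat T_L$ acts on the time variable. We reach that case by writing eq.~(\ref{bu}) as $u_{xx}=u_t-2uu_x$ and exchanging the roles of $x$ and $t$.

The conclusion already holds for the rational solutions
\begin{equation}\label{hc}
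u=\partial_x\log(1+\ep\psi),
\end{equation}
where $\psi$ is a finite linear combination of heat polynomials. Their Laguerre images converge for small $x,t,\ep$. Suppose that all these images satisfy one algebraic PDE, and expand that identity in $\ep$. Each coefficient is polynomial in $\psi$ on finite dimensional spaces and vanishes identically. So the identity survives when $\psi$ is replaced by a formal series $\psi_1+\ep\psi_2+\cdots$ of such combinations.

Every $u_f$ arises in this way. Indeed, its $\ep$-coefficients are polynomials in $(x,t)$, since they solve successively heat equations with polynomial sources and polynomial Cauchy data. The closed form $u_f\,dx+(\partial_xu_f+u_f^2)\,dt$ thus has a potential $\varphi\in\ep\,\C[x,t][[\ep]]$, and $e^\varphi$ solves the heat equation. We would then have a closed PDE, contrary to Theorem \ref{diag}. So \emph{the Laguerre images of the solutions (\ref{hc}) satisfy no common nontrivial algebraic PDE.}

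\medskip

As a last example we show that the obstruction can be seen on a single classical solution. Let $f$ belong to the real Schwartz space $\mathcal S$. Let $u=\Psi_x/\Psi$ be the Hopf--Cole solution of eq.~(\ref{bu}) for $t\ge0$, with $\Psi(x,0)=\exp\int_{-\infty}^xf$. For fixed $y>0$ its Hermite image is
\begin{equation}\label{gauss}
v(x,t)=\frac1{\sqrt{4\pi y}}\int_{\mathbb R}e^{-(x-z)^2/4y}\,u(z,t)\,dz.
\end{equation}
The function $\Psi$ lies between two positive constants and has bounded derivatives, so $v$ is smooth for $t\ge0$. For each $t_0>0$, $\Psi$ extends holomorphically to a region $|\operatorname{Im}x|<\delta$, $|t-t_0|<\delta$, where it is bounded and bounded away from zero. So $v$ is analytic for $t>0$.

We have $\partial^i\partial_t^jv(0,0)=L_i(K_j[f])$, where $L_i$ is integration against a polynomial times a Gaussian, and $L_i(e^{xs})=s^ie^{ys^2}$. No nonzero polynomial multiple of $e^{ys^2}$ is an exponential polynomial, so Lemma \ref{ind} applies. Any nonzero polynomial $R$ with integer coefficients in the $L_i(K_j[f])$ is therefore nonzero at some real polynomial $f$. Cutting $f$ off smoothly far from the origin and using dominated convergence, we see that $R$ defines a nonzero continuous polynomial function on $\mathcal S$. Its zero set is closed and nowhere dense. By Baire's theorem, for $f$ in a dense $G_\delta$ set all the derivatives of $v$ at $(0,0)$ are algebraically independent over $\mathbb Q$.

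Suppose that such a $v$ satisfies a nontrivial algebraic PDE with coefficients in $\C[x,t]$ on an open set, and hence on the half plane $t>0$. Order the derivatives by total order and then lexicographically. Choose an equation whose highest derivative is least, and whose degree in that derivative is least. Its partial derivative with respect to the highest derivative does not vanish identically on $v$. By differentiating the equation, we express every proper derivative of the highest one rationally in terms of lower ones.

Only finitely many complex coefficients occur in this equation. So the $\binom{n+2}2$ derivatives of $v$ of order at most $n$ have transcendence degree $O(n)$ over $\mathbb Q$. For large $n$ they satisfy a nontrivial relation with integer coefficients. By continuity it holds at $(0,0)$, a contradiction. We conclude:

\begin{theorem}
For initial data in a dense $G_\delta$ subset of $\mathcal S$, the Hermite image (\ref{gauss}) of the solution of the Burgers equation satisfies no nontrivial algebraic PDE on any nonempty open subset of $t>0$.
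\end{theorem}

\section{Concluding Remarks}

We have shown that, for essentially nonlinear equations, the existence of a closed equation is a property of the umbral map alone. For the Hermite, Laguerre, factorial and Bell maps, the negative conclusion of \cite{DL} holds for equations of every order. It does not extend to all umbral maps, and Theorems \ref{main}--\ref{diag} give the exceptions exactly.

The nonlinearity assumption cannot be weakened. If a relation (\ref{lin}) holds, then every Appell image satisfies $S(\partial,\partial_t)v=0$. This includes the Hermite image, whose map is not quasi-local.

A closed equation, in our sense, is satisfied by all the images, but it may have other solutions too. We have not determined its least order. Moreover, Theorem \ref{main} allows $\hat T$ to act on all the independent variables but one. Among the transformations of all the variables at once we have treated only the lattice case of Section 3, and the general criterion for them remains open.

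\begin{thebibliography}{99}

\bibitem{DL} G. Dattoli and D. Levi, \emph{Heat polynomials, umbral correspondence and Burgers equations}, arXiv preprint, October 2006.

\bibitem{W} R. S. Ward, \emph{Discretization of integrable systems}, Phys. Lett. A \textbf{165} (1992), 325--329.

\bibitem{DMS} A. Dimakis, F. M\"uller-Hoissen and T. Striker, \emph{Umbral calculus, discretization, and quantum mechanics on a lattice}, arXiv:quant-ph/9509014.

\bibitem{CZ} T. L. Curtright and C. K. Zachos, \emph{Umbral vade mecum}, arXiv:1304.0429.

\bibitem{T} P. Tempesta, \emph{Integrable maps from Galois differential algebras, Borel transforms and number sequences}, arXiv:1304.7446.

\bibitem{RT} M. A. Rodr\'iguez and P. Tempesta, \emph{Laurent sequences, extended Rota algebras and categorical discretization of dynamical systems}, arXiv:2510.15489.

\bibitem{KSS} M. Kato, M. Sakamoto and H. So, \emph{Taming the Leibniz rule on the lattice}, arXiv:0803.3121.

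\bibitem{G} M. Germano, \emph{Differential filters for the large eddy numerical simulation of turbulent flows}, Phys. Fluids \textbf{29} (1986), 1755--1757.

\bibitem{LR} L. Lipshitz and L. A. Rubel, \emph{A gap theorem for power series solutions of algebraic differential equations}, Amer. J. Math. \textbf{108} (1986), 1193--1213.

\bibitem{K} E. R. Kolchin, \emph{Differential Algebra and Algebraic Groups}, Academic Press, 1973.

\bibitem{FR} K. Fredenhagen and K. Rejzner, \emph{Batalin--Vilkovisky formalism in perturbative algebraic quantum field theory}, arXiv:1110.5232.

\bibitem{A} J. Ax, \emph{On Schanuel's conjectures}, Ann. of Math. \textbf{93} (1971), 252--268.

\bibitem{WTC} J. Weiss, M. Tabor and G. Carnevale, \emph{The Painlev\'e property for partial differential equations}, J. Math. Phys. \textbf{24} (1983), 522--526.

\end{thebibliography}
\end{document}
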